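\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\LL{\mathscr{L}}
\def\EE{\mathscr{E}}
\def\re{\operatorname{Re}}
\def\udens{\operatorname{\overline{dens}}}
\begin{document}
\title{The upper density of the set where the $\cos\pi\alpha$ inequality holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For entire functions of order $\rho$, where $0<\rho<\alpha\leq 1$, Besicovitch proved that
$\log m(r)>\cos(\pi\alpha)\log M(r)$ on a set of upper density at least $1-\rho/\alpha$.
We show that this bound is never sharp, which answers Problem~2.36 in the collection of
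Hayman and Lingham. We determine the best bound up to an absolute constant in the exponent,
and we find its exact asymptotics as $\rho\to\alpha$ and as $\rho\to0$.
\end{abstract}

\section{Introduction and results}
For an entire function $f$ with minimum modulus $m(r)$ and maximum modulus $M(r)$, let
\[
E_\alpha(f):=\{r>0\colon \log m(r)>\cos(\pi\alpha)\log M(r)\}.
\]
The following form of the $\cos\pi\rho$ theorem goes back to Besicovitch~\cite{Bes}.
\begin{thmx}\label{thmA}
Let $0<\rho<\alpha\leq1$ and let $f$ be an entire function of order~$\rho$. Then
$\udens E_\alpha(f)\geq 1-\rho/\alpha$.
\end{thmx}
Here $\udens E:=\limsup_{r\to\infty}|E\cap(0,r)|/r$, and $|\cdot|$ is Lebesgue measure.

Barry~\cite{Barry1} showed that $1-\rho/\alpha$ is even a lower bound for the lower logarithmic
density of $E_\alpha(f)$; see~\cite{Barry2} for a version involving the lower order.
Examples of Hayman~\cite{Hay} show that Barry's theorem is sharp, but in these examples the
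upper density is larger than $1-\rho/\alpha$. Whether Theorem~\ref{thmA} can be sharpened is
the subject of Problem~2.36 in~\cite{HL}, where no progress on it is reported.

We show that it can be sharpened for all $\rho$ and $\alpha$. Throughout the paper we assume that
$0<\rho<\alpha\leq 1$, and we put
\[
\sigma:=\sqrt{\frac{\alpha^2}{\rho^2}-1},\qquad
\gamma:=1-\cos\pi\alpha,\qquad
\kappa:=\begin{cases}1&\text{if }\alpha<1,\\ 2&\text{if }\alpha=1.\end{cases}
\]
\begin{theorem}\label{thm1}
Let $f$ be an entire function whose order or lower order is equal to~$\rho$. Then
\[
\udens E_\alpha(f)\geq 1-e^{-\sigma/2}.
\]
\end{theorem}
Since $e^{2s}-1\geq 2s+2s^2+\frac43s^3>4s^2$ for $s>0$, we have $\sigma/2>\log(\alpha/\rho)$.
Thus the new bound is always strictly greater than $1-\rho/\alpha$.

Let $\Delta(\rho,\alpha)$ be the best possible bound, that is, the infimum of
$\udens E_\alpha(f)$ over all entire functions of order~$\rho$.
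Only the factor $1/2$ in Theorem~\ref{thm1} can be improved.
\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that
\[
\frac{\sigma}{2}\leq\log\frac1{1-\Delta(\rho,\alpha)}\leq C\sigma .
\]
\end{theorem}
At both ends of the range of $\rho$ we obtain the exact constants.
\begin{theorem}\label{thm3}
Let $c_0:=\max_{L>0}(1-e^{-L})^2/L=0.4072\ldots$\,. Then, for fixed $\alpha$,
\[
\Delta(\rho,\alpha)\sim\sqrt{\frac{8}{\kappa c_0}\left(1-\frac\rho\alpha\right)}
\quad\text{as}\ \rho\to\alpha .
\]
\end{theorem}
\begin{theorem}\label{thm4}
For fixed $\alpha$ we have
\[
\lim_{\rho\to0}\rho\log\frac1{1-\Delta(\rho,\alpha)}
=\beta:=\min_{x>0}\,x\left(1+\frac{\gamma}{2(\cosh x-1)}\right).
\]
\end{theorem}
The proofs show that Theorems~\ref{thm2}--\ref{thm4} also hold if $\Delta$ is defined
using the lower order. We do not determine the exact value of $\Delta(\rho,\alpha)$ for an individual
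pair $(\rho,\alpha)$.

The upper bounds for $\Delta$ come from two examples, which are verified in Section~\ref{examples}.
In both of them $f$ has negative zeros, and its order and lower order are equal to~$\rho$.
The first one is asymptotically extremal as $\rho\to0$.
\begin{example}\label{exa1}
For every $L>0$ there is such a function $f$, with multiple zeros at points $-e^{nL}$, for which
\[
\log\frac1{1-\udens E_\alpha(f)}\leq
L+\frac{\gamma L}{2(\cosh\rho L-1)}+\gamma+\frac{2\gamma}{(1-\rho)L}.
\]
\end{example}
The second one is asymptotically extremal as $\rho\to\alpha$.
\begin{example}\label{exa2}
Let $0<\ell<\min\{L,1\}$ and suppose that
\begin{equation}\label{cond}
\kappa\ell^2\geq 8(1+C_0\ell)\left(e^{(1-\rho/\alpha)L}-1\right),
\end{equation}
where $C_0$ is a certain absolute constant. Then there is such a function $f$ for which
$E_\alpha(f)$ is contained, apart from a bounded set, in the union of the intervals
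$(e^{nL-\ell/2},e^{nL+\ell/2})$. In particular,
$\udens E_\alpha(f)\leq \ell/(1-e^{-L})$.
\end{example}
For the lower bounds we rescale $\log|f|$ along P\'olya peaks and pass to a subharmonic limit.
This method goes back to Anderson and Baernstein~\cite{AB} and Azarin~\cite{Azarin}, and we use it
in the form given in~\cite{BEH} and~\cite[Section~4]{BE}. It turns an asymptotic condition on the density into
a condition that holds at every scale. Convolution inequalities are a classical tool
for $\cos\pi\rho$ theorems; see~\cite{Essen}. Here we invert the convolution kernel by a
nonlocal operator which satisfies a maximum principle, and estimate the associated energy.

The closest earlier results known to us concern the Green function of the complement of a compact
set $S\subset[0,1]$, which corresponds to the case $\alpha=1/2$. Totik~\cite{Totik} estimated
its deviation from $\sqrt{|z|}$ near $0$ in terms of $\int|[0,t]\setminus S|^2t^{-3}dt$;
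see also~\cite{And}. The square in this integral is the counterpart of the square root in
Theorem~\ref{thm3}. We do not use these results.

\section{Examples}\label{examples}
We work in the variable $t=\log r$. Let $\nu\neq0$ be a positive measure on $\R$ such that
\begin{equation}\label{N}
N(t):=\int (t-s)^+d\nu(s)\leq Ce^{\rho t}\quad\text{for all}\ t\in\R .
\end{equation}
Then
\begin{equation}\label{nubound}
\nu((-\infty,t])\leq\rho N(t+1/\rho)\leq Ce\rho\, e^{\rho t},
\end{equation}
and $v(z):=\int\log|1+ze^{-s}|\,d\nu(s)$ is subharmonic in~$\C$. We put
\begin{equation}\label{psi}
\psi(t):=v(-e^t)-\cos(\pi\alpha)v(e^t)=(k*\nu)(t),
\end{equation}
where
\[
k(x):=\gamma\log(1+e^x)-K(x),\qquad K(x):=\log\frac{1+e^x}{|1-e^x|}=\log\coth\frac{|x|}2 .
\]
The function $\psi$ is upper semicontinuous and locally integrable, and $\psi^+(t)=O(e^{\rho t})$ on~$\R$.

We need two standard facts~\cite[Theorems~3.2.12 and 3.2.13]{Hor}. A sequence $(u_n)$ of
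subharmonic functions which is locally uniformly bounded above, and does not tend to $-\infty$ locally
uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function~$u$.
Along this subsequence we have $\limsup\sup_S(u_n-h)\leq\sup_S(u-h)$ if $S$ is compact and $h$ is continuous on $S$
(Hartogs' lemma).
\begin{lemma}\label{approx}
Suppose that $\nu(S+L)=e^{\rho L}\nu(S)$ for all Borel sets $S$, and that $\psi<0$ on a closed
$L$-periodic set~$F_0$. Then there is an entire function $f$ of order and lower order $\rho$, with zeros in
$-\exp(\operatorname{supp}\nu)$, such that $e^t\notin E_\alpha(f)$ for all large $t\in F_0$.
\end{lemma}
\begin{proof}
Put $\nu^*(x):=\nu((-\infty,\log x])$ and $q:=e^L$. Let $f$ be the canonical product of genus zero whose zeros
are negative and have the counting function $\lfloor\nu^*\rfloor$. Off the negative axis we have
\[
u_n(z):=\frac{\log|f(q^nz)|}{q^{n\rho}}
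=\re\int_0^\infty\frac{\lfloor q^{n\rho}\nu^*(x)\rfloor}{q^{n\rho}}\,\frac{z\,dx}{x(x+z)}\to v(z)
\]
locally uniformly. Since $M(r)=f(r)$, this gives $\log M(r)\asymp r^\rho$. It also follows that $u_n\to v$ in
$L^1_{\rm loc}$. Apply Hartogs' lemma on $S=-\exp(F_0\cap[0,L])$ with $h(z)=\cos(\pi\alpha)v(|z|)$.
For large $n$ and all $t\in F_0\cap[0,L]$ we obtain $u_n(-e^t)<\cos(\pi\alpha)u_n(e^t)$.
As $m(r)=|f(-r)|$, the lemma follows.
\end{proof}
\begin{proof}[Verification of Example~\ref{exa1}]
Let $\nu$ have mass $e^{n\rho L}$ at $nL$, for $n\in\Z$. Using $\log(1+e^x)\leq x^++e^{-|x|}$ we find that
\[
v(1)=\sum_{n\in\Z}e^{n\rho L}\log(1+e^{-nL})\leq\frac{L}{2(\cosh\rho L-1)}+1+\frac2{(1-\rho)L}.
\]
For $t\leq0$ we have $\psi(t)\leq\gamma v(1)-K(t)$, and this is negative if
$1-e^{-\gamma v(1)}\leq e^t\leq1$. Let $F_0$ be the union of the translates of this $t$-interval by
$L\Z$. If $e^{nL}\leq r\leq e^{(n+1)L}$, then
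\[
|\exp(F_0)\cap(0,r)|\geq e^{nL-\gamma v(1)}\geq re^{-L-\gamma v(1)}.
\]
Now apply Lemma~\ref{approx}.
\end{proof}
For the second example we invert the kernel~$k$. The classical Mellin transforms of $\log|1\pm r|$ give
\begin{equation}\label{laplace}
\int_\R k(x)e^{-px}dx=\frac{\pi}{\Phi(p)},\qquad
\Phi(p):=\frac{p\sin\pi p}{\cos\pi p-\cos\pi\alpha},
\end{equation}
for $0<\re p<\alpha$. Let $\lambda$ run through the numbers $2n+\alpha$ and $2n+2-\alpha$, $n\geq0$, counted
with multiplicity. The smallest of them is $\alpha$, and it has multiplicity~$\kappa$.
Define an even function $j$ by
\begin{equation}\label{j}
j(x):=\frac1\pi\sum_\lambda\lambda e^{-\lambda x}
=-\frac1\pi\frac{d}{dx}\frac{\cosh((1-\alpha)x)}{\sinh x}\quad\text{for}\ x>0 .
\end{equation}
Logarithmic differentiation of $\cos\pi p-\cos\pi\alpha=\gamma\prod_\lambda(1-p^2/\lambda^2)$ shows that
\begin{equation}\label{Phi}
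\Phi(p)=\frac2\pi\sum_\lambda\frac{p^2}{\lambda^2-p^2}=\int_\R(\cosh px-1)j(x)\,dx
\quad\text{for}\ |\re p|<\alpha .
\end{equation}
Hence the operator
\[
\LL\phi(t):=\frac12\int_\R\bigl(\phi(t+x)+\phi(t-x)-2\phi(t)\bigr)j(x)\,dx
\]
multiplies two-sided Laplace transforms by $\Phi(p)$. By~\eqref{laplace} it is inverse to
convolution with $k/\pi$.

If $j$ is replaced by $j_0(x):=1/(\pi x^2)$, then $\LL$ becomes $-|D|$, where $|D|$ is the Fourier multiplier
$|\xi|$. We see from~\eqref{j} that $j-j_0$ is bounded on $(0,1]$ and integrable over $(1,\infty)$,
uniformly in~$\alpha$. So its $L^1$-norm is bounded by an absolute constant.

Let $T(x):=\sqrt{(\ell^2/4-x^2)^+}$. Its harmonic extension to the upper half-plane is
$\re\sqrt{\ell^2/4-z^2}-\operatorname{Im}z$, and $|D|T$ is the Hilbert transform of $T'\in L^{3/2}$. Thus
\begin{equation}\label{T}
|D|T\in L^{3/2}(\R),\qquad |D|T=1\ \text{on}\ \left(-\frac\ell2,\frac\ell2\right),\qquad\int T=\frac{\pi\ell^2}8 .
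\end{equation}
\begin{proof}[Verification of Example~\ref{exa2}]
By the preceding remarks, the distribution $\LL T$ is a function in $L^{3/2}$, and
$\LL T\geq-1-C_1\ell$ on $(-\ell/2,\ell/2)$ with an absolute constant~$C_1$. For $|t|>\ell/2$ we have
$\LL T(t)=(j*T)(t)>0$, and this is $O(e^{-\alpha|t|})$ at infinity. Comparing Laplace transforms we
obtain $k*\LL T=\pi T$. This holds everywhere, since both sides are continuous. Put
\[
\psi_0(t):=\sum_{n\in\Z}e^{n\rho L}T(t-nL),\qquad w(t):=\sum_{n\in\Z}e^{n\rho L}(\LL T)(t-nL).
\]
Then $k*w=\pi\psi_0$. All sums and integrals converge absolutely because $0<\rho<\alpha$.

Since $j(x)\geq\kappa\alpha e^{-\alpha|x|}/\pi$, for $|t|<\ell/2$ the terms of $w(t)$ with $n\geq1$ add up to at least
\[
\frac{\kappa\alpha\ell^2e^{-\ell}}{8(e^{(\alpha-\rho)L}-1)}
\geq\frac{\kappa\ell^2e^{-\ell}}{8(e^{(1-\rho/\alpha)L}-1)} .
\]
By~\eqref{cond} this is at least $1+C_1\ell$ if $C_0$ is large enough. Hence the sum of the terms with
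$n\geq0$ is non-negative almost everywhere on $[-L/2,L/2]$. The remaining terms are positive there, and the one with $n=-1$
has a positive lower bound. As $w(t+L)=e^{\rho L}w(t)$, there is $c>0$ with $w(t)\geq2ce^{\rho t}$ almost everywhere.

Let $d\nu:=(w(t)-ce^{\rho t})\,dt/\pi$. By~\eqref{laplace} we have
$\psi(t)=\psi_0(t)-ce^{\rho t}/\Phi(\rho)$. Lemma~\ref{approx}, applied with $F_0=\{\psi_0=0\}$, gives~$f$.
The union of the intervals in question has upper density $(1-e^{-\ell})/(1-e^{-L})$.
\end{proof}

\section{Preliminary results}\label{lemmas}
Let $\nu\neq0$ satisfy~\eqref{N}, let $\psi$ be given by~\eqref{psi}, and put
\[
E:=\{t\colon\psi(t)>0\},\qquad F:=\R\setminus E,\qquad Z(t):=\int_{E\cap(-\infty,t)}e^sds .
\]
For $0\leq d<1$ we call $\nu$ \emph{$(\rho,d)$-admissible} if
\begin{equation}\label{adm}
Z(t)\leq de^t\quad\text{for all}\ t\in\R .
\end{equation}
This property is preserved when $\nu$ is translated or multiplied by a positive constant.
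\begin{lemma}\label{reduction}
Let $f$ be an entire function whose order or lower order is~$\rho$. If $\udens E_\alpha(f)\leq d<1$, then
there exists a $(\rho,d)$-admissible measure.
\end{lemma}
\begin{proof}
The function $\log M(r)$ has P\'olya peaks of order $\rho$; see~\cite{DS}. That is, there are $r_n\to\infty$ and
$\varepsilon_n\to0$ such that
\[
\log M(xr_n)\leq(1+\varepsilon_n)x^\rho\log M(r_n)\quad\text{for}\ \varepsilon_n\leq x\leq1/\varepsilon_n .
\]
The functions $u_n(z):=\log|f(r_nz)|/\log M(r_n)$ have maximum $1$ on the unit circle. Thus a subsequence
converges in $L^1_{\rm loc}$ to a subharmonic function $u$ with $u(z)\leq|z|^\rho$. By Hartogs' lemma,
$\max_{|z|=1}u(z)=1$. The circular means of $\log|f|$ are bounded below for large radii. So the means of $u$ over
annuli centered at $0$ are non-negative, and hence $u(0)=0$.

Let $\mu$ be the Riesz measure of~$u$. As $\rho<1$, Hadamard's theorem for subharmonic
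functions~\cite[Theorem~4.2]{HK} gives $u(z)=\int\log|1-z/\zeta|\,d\mu(\zeta)$. In particular, $\mu\neq0$.
Let $\nu$ be the image of $\mu$ under $\zeta\mapsto\log|\zeta|$. Jensen's formula yields~\eqref{N}.

Let $A(r)$ and $B(r)$ be the infimum and the maximum of $u$ on $|z|=r$. For $|z|=r$ we have $u(z)\leq v(r)$ and
\[
u(z)+u(-z)=\int\log\left|1-\frac{z^2}{\zeta^2}\right|d\mu(\zeta)\geq v(r)+v(-r).
\]
Hence $B(r)\leq v(r)$ and $A(r)+B(r)\geq v(r)+v(-r)$. Since $1+\cos\pi\alpha\geq0$, it follows that
\begin{equation}\label{proj}
\psi(\log r)\leq A(r)-\cos(\pi\alpha)B(r).
\end{equation}

By a theorem of Azarin~\cite[Section~2.7.5]{Azarin}, for every $\varepsilon>0$ and every bounded set $S$, the set
$\{z\in S\colon|u_n(z)-u(z)|>\varepsilon\}$ can be covered by disks whose sum of radii tends to $0$ as $n\to\infty$.
After passing to a further subsequence we may therefore assume that $u_n\to u$ uniformly on $|z|=r$ for almost every~$r$.

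Let $G_n:=\{r>0\colon r_nr\notin E_\alpha(f)\}$, and let $G$ be the set of those $r$ which lie in infinitely
many~$G_n$. For every $R>0$ we have
\[
|G\cap(0,R)|\geq\limsup_{n\to\infty}|G_n\cap(0,R)|\geq(1-d)R .
\]
For almost every $r\in G$ the right side of~\eqref{proj} is non-positive, so that $\log r\in F$. This proves~\eqref{adm}.
\end{proof}
\begin{lemma}\label{tauber}
Let $\nu\neq0$ satisfy~\eqref{N}, and suppose that $h(x)e^{-\rho x+\varepsilon|x|}$ is integrable for some
$\varepsilon>0$. If $h*\nu\leq0$ almost everywhere, then $\int h(x)e^{-\rho x}dx\leq0$.
\end{lemma}
\begin{proof}
Put $\omega(t):=e^{-\rho t-\varepsilon|t|}$. Then $0<\int\omega\,d\nu<\infty$ by~\eqref{nubound}, and
\[
\left|\frac{\omega(s+x)}{\omega(s)}-e^{-\rho x}\right|\leq e^{-\rho x}\left(e^{\varepsilon|x|}-1\right).
\]
Fubini's theorem gives
\[
0\geq\int(h*\nu)\,\omega\,dt\geq
\int\omega\,d\nu\cdot\int\left(h(x)-|h(x)|\left(e^{\varepsilon|x|}-1\right)\right)e^{-\rho x}dx .
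\]
Divide by $\int\omega\,d\nu$ and let $\varepsilon\to0$.
\end{proof}
Taking $h=k$ and using~\eqref{laplace}, we see that $E$ has positive measure. In particular, $d>0$ in~\eqref{adm}.

We write $\|\cdot\|$ for the norm in $L^2(\R)$. The energy associated with $\LL$ is
\begin{equation}\label{energy}
\begin{aligned}
\EE(g)&:=\frac12\iint(g(s)-g(t))^2j(s-t)\,ds\,dt\\
&\phantom{:}=\frac1{2\pi}\int\frac{\xi\sinh\pi\xi}{\cosh\pi\xi-\cos\pi\alpha}\,|\hat g(\xi)|^2d\xi .
\end{aligned}
\end{equation}
The second equality follows from~\eqref{Phi} with $p=i\xi$. We write $j_1$ and $\EE_1$ for $j$ and $\EE$ in the
case $\alpha=1$, and $\EE_0$ for the energy with kernel $j_0$ and multiplier~$|\xi|$. Comparison of the multipliers gives
\begin{equation}\label{compare}
\EE(g)\geq\EE_1(g)\geq\EE_0(g)-\|g\|^2 .
\end{equation}
The next proof uses an exponential weight in the manner of Agmon~\cite{Agmon}.
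\begin{lemma}\label{agmon}
Let $\nu\neq0$ satisfy~\eqref{N}, let $\rho<p<\alpha$ and put $J(x):=(\cosh px-1)j(x)$. Then there is a bounded
integrable function $g\geq0$ which vanishes on $F$ and satisfies $\|g\|>0$ and
\begin{equation}\label{main}
\EE(g)\leq\iint g(s)g(t)J(s-t)\,ds\,dt<\infty .
\end{equation}
\end{lemma}
\begin{proof}
Put $\varepsilon:=p-\rho$ and $\omega(t):=e^{-\rho t-\varepsilon|t|}$. We show that $g:=\omega\psi^+$ has the required
properties. We have $g(t)=O(e^{-\varepsilon|t|})$, and $\|g\|>0$ since $|E|>0$.

Let $\eta\geq0$ be a smooth mollifier supported in $[-1,1]$. The function $k*\eta$ and its derivatives are $O(e^{ax})$ on $\R$ for every
$a\in(0,1)$, and $\LL(k*\eta)=\pi\eta$ by \eqref{laplace} and~\eqref{Phi}. Thus $\phi:=\psi*\eta$ and its
first two derivatives are $O(e^{\rho t})$, and $\LL\phi=\pi\,\eta*\nu\geq0$. With $h:=\omega^2\phi^+$ we obtain
\[
0\leq\int h\,\LL\phi=-\frac12\iint(\phi(s)-\phi(t))(h(s)-h(t))j(s-t)\,ds\,dt .
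\]
The double integral converges absolutely, since $h$ and $h'$ are $O(e^{-\rho t-2\varepsilon|t|})$ and $\rho<\alpha$.
Put $g_\eta:=\omega\phi^+$. As $h\phi^-=0$ and $|(\log\omega)'|\leq p$, we have
\[
\begin{aligned}
(\phi(s)-\phi(t))(h(s)-h(t))&\geq(\phi^+(s)-\phi^+(t))(h(s)-h(t))\\
&=(g_\eta(s)-g_\eta(t))^2-\phi^+(s)\phi^+(t)(\omega(s)-\omega(t))^2\\
&\geq(g_\eta(s)-g_\eta(t))^2-2g_\eta(s)g_\eta(t)(\cosh p(s-t)-1).
\end{aligned}
\]
Hence~\eqref{main} holds for $g_\eta$. As $\eta$ tends to the Dirac measure, $g_\eta\to g$ almost everywhere,
and $g_\eta(t)\leq Ce^{-\varepsilon|t|}$ uniformly. Since $J$ is integrable, Fatou's lemma and dominated
convergence give~\eqref{main}.
\end{proof}
\begin{lemma}\label{poincare}
If~\eqref{adm} holds and $g\in L^2(\R)$ vanishes on $F$, then
\[
\EE(g)\geq\frac{4(1-d)}{\pi d}\|g\|^2 .
\]
\end{lemma}
\begin{proof}
By~\eqref{compare} we have $\EE(g)\geq\int g(t)^2\int_Fj_1(s-t)\,ds\,dt$. It suffices to estimate the inner integral, and
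by translation we may take $t=0$. Let $G:=\exp(F)\cup(-\exp(F))$. Since
$\pi j_1(\log r)=r/(r-1)^2+r/(r+1)^2$, we have
\[
\pi\int_Fj_1(s)\,ds=\int_G\frac{dr}{(r-1)^2}=\int_0^\infty\frac{2}{a^3}\,|G\cap(1-a,1+a)|\,da .
\]
By~\eqref{adm}, the measure in the last integral is at least $2a-d(1+a)$ for $a\leq1$, and at least $2(1-d)a$ for
$a\geq1$. Integrating over $a\geq d/(2-d)$ we obtain the lower bound
$4(1-d)^2/d+4(1-d)=4(1-d)/d$.
\end{proof}
\begin{lemma}\label{torsion}
Let $\phi\geq0$ be bounded and vanish outside a set of measure~$\ell$. Then
\[
\left(\int\phi\right)^2\leq\frac{\pi\ell^2}8\,\EE_0(\phi).
\]
\end{lemma}
\begin{proof}
Symmetric decreasing rearrangement does not increase $\EE_0$; see \cite[Lemma~7.17]{LL}. So we may assume that
$\phi$ vanishes outside $(-\ell/2,\ell/2)$. Then $\int\phi=\int\phi\,|D|T$ and $\EE_0(T)=\pi\ell^2/8$
by~\eqref{T}. Now apply the Cauchy--Schwarz inequality for the form $\EE_0$.
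\end{proof}
The last lemma is needed only for Theorem~\ref{thm4}.
\begin{lemma}\label{elem}
Put $P(X,Y):=(e^X-1)(1-e^{-Y})$. There exists $\theta\in(0,1)$ such that
\begin{equation}\label{elem1}
((1-\theta)X+\theta Y)\left(1+\frac{\gamma}{P(X,Y)}\right)\geq\beta\quad\text{for all}\ X,Y>0 .
\end{equation}
\end{lemma}
\begin{proof}
We have $P(x,x)=2(\cosh x-1)$. Thus, whatever $\theta$ is, the minimum of the left side of~\eqref{elem1} on the diagonal
is~$\beta$. Let it be attained at $(x_0,x_0)$, and choose $\theta:=1/(1+e^{x_0})$. Consider the curve
\[
1-e^{-X}=\frac s{1-\theta},\qquad e^Y-1=\frac s\theta,\qquad 0<s<1-\theta .
\]
It passes through $(x_0,x_0)$ for $s=\tanh(x_0/2)$. Along it, $\Theta:=(1-\theta)X+\theta Y$ increases from $0$ to $\infty$, and
\begin{equation}\label{grad}
\nabla\log P=\frac1s(1-\theta,\theta).
\end{equation}
Since $\log P$ is concave, each point of the curve maximizes $P$ on the line $\Theta=\text{const}$ through it. So it suffices to
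prove~\eqref{elem1} on the curve.

By~\eqref{grad} we have $(\log P)'=\Theta'/s$ along the curve, and the derivative of the left side of~\eqref{elem1} with respect to
$\Theta$ is
\begin{equation}\label{der}
1-\gamma\,\frac{\Theta/s-1}{P}.
\end{equation}
At $(x_0,x_0)$ this is also the derivative along the diagonal, again by~\eqref{grad}, and hence it vanishes there. It remains to show
that~\eqref{der} increases with~$s$. Differentiating, we see that this holds if $\Theta/s\geq2\Theta'/(1+\Theta')$.
Now $\Theta'=e^X+e^{-Y}$, and the inequality $x\geq2\tanh(x/2)$ gives
\[
\frac\Theta s=\frac X{1-e^{-X}}+\frac Y{e^Y-1}
\geq\frac{2e^X}{1+e^X}+\frac{2e^{-Y}}{1+e^{-Y}}\geq\frac{2\Theta'}{1+\Theta'} .\qedhere
\]
\end{proof}

\section{Proofs of the Theorems}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{reduction} it suffices to show that if $\nu$ is $(\rho,d)$-admissible and
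$1-d=e^{-\Lambda}$, then $\Lambda\geq\sigma/2$. Suppose that $\Lambda<\sigma/2$. We will use that
$\gamma=2\sin^2(\pi\alpha/2)\geq2\alpha^2$.

First let $\sigma\leq4$, so that $\Lambda<2$. Take $p$, $J$ and $g$ as in Lemma~\ref{agmon}. We claim that $|J'|\leq3J$.
For $x>0$, the function $\pi j(x)$ is the sum of the two positive functions
\[
\frac{e^{-bx}(\coth x+b)}{2\sinh x},\qquad b=\pm(1-\alpha).
\]
Their logarithmic derivatives are $-2\coth x+(1-b^2)/(\coth x+b)$. Since $1/x\leq\coth x\leq1/x+1$, it follows that
$|j'/j+2/x|\leq2$. The logarithmic derivative of $\cosh px-1$ is $p\coth(px/2)$, which lies between $2/x$ and $2/x+1$.
This proves the claim.

The function $Y(s):=e^{-s}Z(s)$ satisfies $0\leq Y\leq d$, and $Y+Y'$ is the characteristic function of~$E$.
As $J$ is even and continuous, integration by parts gives
\[
\begin{aligned}
\int_EJ(s-t)\,ds&=\int Y(s)(J-J')(s-t)\,ds\\
&\leq d\int_0^\infty\left((J-J')^++(J+J')^+\right)\leq4d\int_0^\infty J=2d\,\Phi(p)
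\end{aligned}
\]
for all~$t$. Using $2g(s)g(t)\leq g(s)^2+g(t)^2$ on $E\times E$, we see that the right side of~\eqref{main} is at most
$2d\,\Phi(p)\|g\|^2$. We combine this with Lemma~\ref{poincare} and let $p\to\rho$. The result is
\[
\frac{4(1-d)}{\pi d}\leq2d\,\Phi(\rho).
\]
By~\eqref{Phi} we have $\sum\lambda^{-2}=\pi^2/(2\gamma)$ and
\[
\Phi(\rho)\leq\frac2\pi\,\frac{\rho^2\alpha^2}{\alpha^2-\rho^2}\sum_\lambda\frac1{\lambda^2}
=\frac{\pi\alpha^2}{\gamma\sigma^2}\leq\frac\pi{2\sigma^2}.
\]
Therefore
\[
\frac{2\sigma}\pi\leq\frac d{\sqrt{1-d}}=2\sinh\frac\Lambda2\leq\Lambda\sinh1<0.6\,\sigma ,
\]
which is a contradiction.

Now let $\sigma>4$. Since $\rho\sigma<1$, we have $\rho<1/4$ and $\rho(\Lambda+1)<3/4$.
As $\log(1+e^x)\geq x^+$, the definition of $F$ gives
\begin{equation}\label{onF}
\gamma N(t)\leq(K*\nu)(t)\quad\text{for}\ t\in F .
\end{equation}
Fix $t\in\R$. By~\eqref{adm} there is a set $G\subset\exp(F)\cap(0,e^t)$ of measure $e^{t-\Lambda}$.
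We evaluate~\eqref{onF} at $\log r$ and average over $r\in G$. Since $N$ is increasing and convex, the average of $N(\log r)$
over $G$ is at least its average over $(0,e^{t-\Lambda})$, and this is at least $N(t-\Lambda-1)$.

Next, the average of $K(\log r-s)$ over $G$ is at most $H(t-s)$, where
\[
H(x):=\begin{cases}K(x)&\text{if}\ x<0,\\[1mm]
\displaystyle\int_0^1\log\left(1+\frac{4e^{\Lambda-x}}{y}\right)dy&\text{if}\ x\geq0.\end{cases}
\]
For $s>t$ this follows from monotonicity. For $s\leq t$ we use
$K(\log r-s)\leq\log(1+2e^s/|r-e^s|)$ and replace $G$ by the interval of the same length centered at~$e^s$.

Thus $\gamma N(t-\Lambda-1)\leq(H*\nu)(t)$ for all~$t$. Lemma~\ref{tauber}, applied to
$h(x)=\gamma(x-\Lambda-1)^+-H(x)$, yields
\begin{equation}\label{big}
\frac{\gamma}{\rho^2}e^{-\rho(\Lambda+1)}\leq\int_{-\infty}^0K(x)e^{-\rho x}dx+\int_0^\infty H(x)\,dx .
\end{equation}
The first integral equals $2\sum_{n\ \mathrm{odd}}1/(n(n-\rho))\leq\pi^2/3$. For $a>0$ we have
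$\int_{-\infty}^a\log(1+e^x)\,dx\leq a^2/2+\pi^2/6$. So the second integral is at most
\[
\frac12\int_0^1\left(\Lambda+\log\frac4y\right)^2dy+\frac{\pi^2}6
=\frac12(\Lambda+1+\log4)^2+\frac12+\frac{\pi^2}6 .
\]
Here $\Lambda+1+\log4<\sigma/2+2.4<1.1\,\sigma$. The left side of~\eqref{big} is at least $2e^{-3/4}(1+\sigma^2)$.
We conclude that
\[
0.94(1+\sigma^2)\leq0.605\,\sigma^2+5.5 ,
\]
and this is false for $\sigma>4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The lower bound follows from Theorem~\ref{thm1}. For the upper bound put $\delta:=1-\rho/\alpha$, and let $L$ be a point where
the maximum defining $c_0$ is attained. If $C$ is a large absolute constant, then
$\ell:=(1+C\sqrt\delta)\sqrt{8L\delta/\kappa}$ satisfies the hypotheses of Example~\ref{exa2} for all sufficiently small $\delta$.
Hence
\begin{equation}\label{upper}
\Delta(\rho,\alpha)\leq\left(1+C\sqrt\delta\right)\sqrt{\frac{8\delta}{\kappa c_0}}
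\quad\text{for}\ \delta\leq\delta_0 ,
\end{equation}
where $\delta_0$ is an absolute constant. We choose $\delta_0$ so small that the right side is at most $1/2$.
Since $\delta\leq\sigma^2/2$, this proves the theorem for $\delta\leq\delta_0$.

For $\delta>\delta_0$ we use Example~\ref{exa1} with $L=\alpha/\rho$. Since
$\gamma\leq\min\{2,\pi^2\alpha^2/2\}$, $2(\cosh\alpha-1)\geq\alpha^2$ and $1-\rho\geq\delta$, we obtain
\[
\log\frac1{1-\Delta(\rho,\alpha)}\leq\left(1+\frac{\pi^2}2\right)\sqrt{1+\sigma^2}+2+\frac4{\delta_0}.
\]
As $\sigma^2\geq2\delta_0$, this is at most an absolute constant times~$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The upper estimate is~\eqref{upper}. For the lower estimate fix $h\in(0,1)$. In this proof $C$ denotes constants which depend
only on $\alpha$ and~$h$. Let $\nu$ be $(\rho,d)$-admissible with $d\leq1/2$, let $p$, $J$ and $g$ be as in
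Lemma~\ref{agmon}, and put $\tau:=\alpha-p$. By Lemma~\ref{poincare},
\begin{equation}\label{small}
\|g\|^2\leq2d\,\EE(g).
\end{equation}
The terms with $\lambda=\alpha$ in~\eqref{j} contribute at most $\kappa\alpha e^{-\tau|x|}/(2\pi)$ to~$J(x)$.
By~\eqref{Phi}, the other terms contribute a function whose integral is at most~$C$. So \eqref{main} and~\eqref{small} give
\begin{equation}\label{Q}
(1-Cd)\,\EE(g)\leq\frac{\kappa\alpha}{2\pi}Q,\qquad Q:=\iint g(s)g(t)e^{-\tau|s-t|}ds\,dt .
\end{equation}

To estimate $Q$ we localize by means of the IMS formula known from the theory of Schr\"odinger operators. Choose a smooth function $\chi\geq0$ supported in
$[0,h]$ such that $\int\chi^2=1$ and $a:=\int\chi$ satisfies $a^2\geq he^{-h}$. Put $g_y(t):=g(t)\chi(t-y)$. Then
\[
\int(g_y(s)-g_y(t))^2dy=(g(s)-g(t))^2+g(s)g(t)\int(\chi(s-y)-\chi(t-y))^2dy .
\]
The last integral is at most $C\min\{1,(s-t)^2\}$. We multiply by $j(s-t)/2$ and integrate. Using also~\eqref{compare}
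and~\eqref{small}, we find that
\begin{equation}\label{ims}
\int\EE_0(g_y)\,dy\leq\EE(g)+C\|g\|^2\leq(1+Cd)\,\EE(g).
\end{equation}
Put $\ell(y):=|E\cap[y,y+h]|$. Lemma~\ref{torsion} gives $(\int g_y)^2\leq\pi\ell(y)^2\EE_0(g_y)/8$.
Since $\int g_y\,dy=ag$, we obtain
\begin{equation}\label{schur}
\begin{aligned}
Q&\leq\frac{\pi e^{h}}{8a^2}\iint\ell(x)\ell(y)\sqrt{\EE_0(g_x)\EE_0(g_y)}\,e^{-\tau|x-y|}dx\,dy\\
&\leq\frac{\pi e^{2h}}{8h}\int\EE_0(g_x)\int\ell(y)^2e^{-\tau|x-y|}dy\,dx .
\end{aligned}
\end{equation}

Now we use the density condition. The function $V(t):=\log(Z(t)+hde^t)$ is increasing, and by~\eqref{adm}
\[
\log h\leq V(t)-t-\log d\leq h .
\]
Hence
\[
\ell(y)\leq e^{-y}\left(e^{V(y+h)}-e^{V(y)}\right)\leq de^{2h}\left(1-e^{-(V(y+h)-V(y))}\right).
\]
By the definition of $c_0$ this implies that $\ell(y)^2\leq c_0d^2e^{4h}(V(y+h)-V(y))$. The $L^1$-norm of the difference between
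$e^{-\tau|y|}$ and its translate by $h$ is at most~$2h$. Since $|V(t)-t-\log d|\leq C$, it follows that
\[
\int\ell(y)^2e^{-\tau|x-y|}dy\leq c_0d^2e^{4h}\,\frac{2h}\tau\,(1+C\tau).
\]
We insert this and~\eqref{ims} into~\eqref{schur}, use~\eqref{Q}, divide by $\EE(g)$ and let $p\to\rho$. This gives
\[
1-Cd\leq e^{6h}(1+Cd)(1+C(\alpha-\rho))\,\frac{\kappa c_0d^2}{8(1-\rho/\alpha)} .
\]
By Lemma~\ref{reduction} this holds for every $d$ with $\Delta(\rho,\alpha)<d\leq1/2$, and hence for $d=\Delta(\rho,\alpha)$ when $\rho$ is close to $\alpha$.
By~\eqref{upper} we have $\Delta(\rho,\alpha)\to0$ as $\rho\to\alpha$. Letting first $\rho\to\alpha$ and then $h\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Example~\ref{exa1} with $L=x/\rho$ shows that the upper limit is at most~$\beta$. Suppose that the lower limit is less than
some number~$A$. We have to show that $A\geq\beta$.

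By Lemma~\ref{reduction} there are $\rho_n\to0$ and $(\rho_n,1-e^{-\Lambda_n})$-admissible measures $\nu_n$, where
$\Lambda_n:=A/\rho_n$. Let $N_n$ and $F_n$ be the corresponding functions and sets. Translating $\nu_n$ and multiplying it by a constant, we can achieve that
$N_n(t)\leq e^{\rho_nt}$ and $N_n(0)\geq1/2$. We now rescale a second time. The functions $b_n(x):=N_n(x/\rho_n)$ are convex and increasing. So a subsequence converges
locally uniformly to a convex increasing function $b$ with $0\leq b(x)\leq e^x$ and $b(0)\geq1/2$.
The measures $b_n''$ converge vaguely to $b''$, and $b_n''(S)=\nu_n(S/\rho_n)/\rho_n$.

We claim that for every $x\in\R$ there is $x'\in[x-A,x]$ such that
\begin{equation}\label{jump}
\gamma b(x')\leq(A-(x-x'))\,b''(\{x'\}).
\end{equation}
Put $t_n:=x/\rho_n$. By~\eqref{adm}, the integral of $e^s$ over $F_n\cap[t_n-\Lambda_n-1,t_n]$ is at least $e^{t_n-\Lambda_n}/2$.
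Hence there is $t_n'\in[t_n-\Lambda_n-1,t_n]$ such that $G_n:=F_n\cap[t_n'-1,t_n']$ satisfies
\[
|G_n|\geq\frac{e^{t_n-t_n'-\Lambda_n}}{2(\Lambda_n+2)} .
\]
We may assume that $\rho_nt_n'\to x'\in[x-A,x]$. Since $K(y)\leq\log(1+2/|y|)$, for every $s$ the average of $K(\cdot-s)$ over $G_n$ is at most
\[
\log\frac1{|G_n|}+3\leq\frac{A-(x-x')+o(1)}{\rho_n}.
\]
Fix $\varepsilon>0$. If $|\rho_ns-x'|>\varepsilon$ and $n$ is large, then this average is at most $Ce^{-|s-t_n'|}$. By~\eqref{nubound},
the integral of the last expression over these $s$ with respect to $\nu_n$ tends to~$0$. Averaging~\eqref{onF} over $G_n$ we thus obtain
\[
\gamma N_n(t_n'-1)\leq(A-(x-x')+o(1))\,b_n''([x'-\varepsilon,x'+\varepsilon])+o(1).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ gives~\eqref{jump}.

If $x\geq A$, then $b(x')\geq1/2$. So $x-x'<A$, and $x'$ is an atom of $b''$ of mass at least $\gamma/(2A)$.
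A bounded interval contains only finitely many such atoms. Applying the claim to points which increase to $x$, we see that for $x>A$
we can have $x'<x$ in~\eqref{jump}.

Starting from a large number $R$ and iterating, we obtain points $0\leq x_0<x_1<\dots<x_q=R$ with $x_0\leq A$ such that~\eqref{jump} holds
for each pair $(x,x')=(x_{i+1},x_i)$. Put
\[
L_i:=\frac{x_{i+1}-x_i}A\in(0,1),\qquad s_i:=\frac{b(x_{i+1})-b(x_i)}{L_i}.
\]
By convexity and~\eqref{jump} we have $s_0\geq\gamma/2$ and
\[
s_i-s_{i-1}\geq A\,b''(\{x_i\})\geq\frac{\gamma b(x_i)}{1-L_i}\quad\text{for}\ 1\leq i<q .
\]
With $X_i:=\log(b(x_{i+1})/b(x_i))$ and $Y_i:=\log(s_i/s_{i-1})$ this becomes
\[
P(X_i,Y_i)=\frac{L_i(s_i-s_{i-1})}{b(x_i)}\geq\frac{\gamma L_i}{1-L_i}.
\]
Thus $1+\gamma/P(X_i,Y_i)\leq1/L_i$, and Lemma~\ref{elem} yields $\beta L_i\leq(1-\theta)X_i+\theta Y_i$. We sum over $i$ and use that
$x_1\leq2A$, $b(R)\leq e^R$ and $s_{q-1}\leq Ab(R+1)\leq Ae^{R+1}$. This gives
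\[
\frac{\beta(R-2A)}A\leq(1-\theta)\log\frac{b(R)}{b(x_1)}+\theta\log\frac{s_{q-1}}{s_0}\leq R+O(1)
\]
as $R\to\infty$. Hence $\beta\leq A$.
\end{proof}

\end{document}
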